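\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\numberwithin{equation}{section}
\title{\bf Optimal bound on the number of solitons in the Dirichlet
problem for the sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sine-Gordon equation in light cone coordinates is considered for $x>0$,
$0<t<T$, with $H^1$ Dirichlet data whose initial part vanishes (mod $2\pi$) for
$x>L$. We prove that the Zakharov-Shabat spectrum at time $T$ contains at most
$(LE_++TE_-)/4\Lambda$ eigenvalues, where $E_\pm$ are the light cone energies of
the data. The constant $\Lambda$ is an explicit function of $\theta(0,T)$,
positive unless $\theta(0,T)=\pi$ (mod $2\pi$), and it is optimal for every such
value. We also examine the Schr\"odinger spectral transform introduced by Leon
to avoid accumulation of eigenvalues. When $\theta_x(0,T)\ne0$, its discrete
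spectrum is finite if the singular part of the boundary datum has variation
less than $\pi/2$. It can be infinite beyond this threshold.
\end{abstract}

\section{Introduction}

We study real solutions of the sine-Gordon equation
\begin{equation}\label{sg}
\theta_{xt}+\sin\theta=0
\end{equation}
on the half strip $x>0$, $0<t<T$, when $\theta(x,0)=\tilde\theta(x)$ and
$\theta(0,t)=\theta_0(t)$ are given. On the whole line, the {\em inverse
spectral transform} \cite{akns} attaches one conserved eigenvalue to each kink
and two to each breather. A boundary creates eigenvalues, and the question is
how many.

It was found in \cite{fokas,alex} that a constant boundary value imposed on the
vacuum can create infinitely many eigenvalues of the Zakharov-Shabat problem,
accumulating at $k=0$. Leon \cite{leon} replaced this problem by a Schr\"odinger
equation with complex potential and asserted that the discrete spectrum is then
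finite. His argument is an approximate solution of a Riccati equation for one
example, and it gives no general bound. Sakhnovich \cite{sakh} constructed the
solution rigorously from the evolution of the Weyl function, by a method that
does not count eigenvalues. The recent Riemann-Hilbert treatment of Karpenko
\cite{karp} takes the finiteness of their number as a hypothesis.

The general estimates known to us do not answer the question. Those of
\cite{cs} for Dirac operators count eigenvalues in compact sets away from the
real axis. Those of \cite{fls,koro} for Schr\"odinger operators require compact
support or exponential decay, which make the Jost function analytic at $k=0$,
whereas the boundary produces an essential singularity there. For sine-Gordon,
eigenvalues have been counted for monotone kinks and single-hump profiles
\cite{bj}.

We prove that $H^1$ data, with $\tilde\theta$ at vacuum for $x\ge L$, satisfy
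\begin{equation}\label{intro}
N\le\frac{LE_++TE_-}{4\Lambda(\sigma)}\ ,\qquad
\sigma=\sin^2\frac{\theta_0(T)}2<1\ .
\end{equation}
Here $N$ is the total number of eigenvalues and spectral singularities at time
$T$, $E_\pm$ are the energies \eqref{energies}, and
\begin{equation}\label{Lambda}
\Lambda(\sigma)=2\log2+\sigma\log\sigma-(1+\sigma)\log(1+\sigma)
\end{equation}
decreases from $2\log2$ at $\sigma=0$ to $0$ at $\sigma=1$. No smallness or
genericity is assumed, and the constant is optimal for each $\sigma$. In
particular a pulse of duration $T$ which enters the vacuum and ends at a
multiple of $2\pi$ creates at most $(8\log2)^{-1}\,T\int_0^T\theta_{0,t}^2\,dt$
eigenvalues.

The next two sections fix the Lax pair and the spectral functions. The bound is
proved in section \ref{sec:count}, where the zeros of the Jost function are
turned into zeros of a matrix polynomial of degree one. That each zero has a
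fixed cost is analogous to the fact that $m$ zeros on the unit circle raise the
norm of a monic polynomial of degree $n$ by a factor $1+Cm/n$, see
\cite{totik}. Optimality is obtained in section \ref{sec:inv} by solving an
inverse problem. Section \ref{sec:schro} returns to the Schr\"odinger operator
of \cite{leon}. We bound the number of its Dirichlet eigenvalues, give a sharp
condition for the finiteness asserted there, and show that this finiteness
fails for the example of \cite{leon} when the jump lies between $\pi/2$ and
$\pi$.

\section{Lax pair and boundary data}

\paragraph*{The linear system.}

Let $e_1=(1,0)^T$ and
\begin{equation}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad R(\phi)=e^{\phi J/2},\quad
\nu(\phi)=R(\phi)e_1\ .
\end{equation}
Thus $\nu(\phi)=(\cos\frac\phi2,\sin\frac\phi2)^T$, and
$\Pi(\phi)=R(\phi)PR(-\phi)=I-\nu(\phi)\nu(\phi)^T$ is an orthogonal projector.
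Throughout the paper $z=-1/(4k)$, so that ${\rm Im}\,z$ and ${\rm Im}\,k$ have
the same sign. The Lax pair is $f_x=Uf$, $f_t=Vf$ with
\begin{equation}\label{lax}
U=ik(I-2P)+\tfrac12\theta_xJ\ ,\qquad V=-iz\,(I-2\Pi(\theta))\ ,
\end{equation}
for which $U_t-V_x+[U,V]=\frac12(\theta_{xt}+\sin\theta)J$.

\paragraph*{Dirichlet data.}

We always assume that $\tilde\theta$ is locally $H^1$ and is a constant
multiple of $2\pi$ for $x\ge L$. Subtracting this constant from $\theta$, we
take it to be $0$. The function $\theta_0$ has bounded variation on $[0,T]$ and
$\theta_0(0)=\tilde\theta(0)$, so a mismatch at the corner is a jump of
$\theta_0$. Picard iteration gives a unique locally bounded solution of
\begin{equation}
\theta(x,t)=\tilde\theta(x)+\theta_0(t)-\theta_0(0)
-\int_0^x\!dx'\!\int_0^t\!dt'\,\sin\theta(x',t')\ ,
\end{equation}
and it obeys
\begin{equation}\label{thetax}
\theta_x(x,t)=\tilde\theta_x(x)-\int_0^t dt'\,\sin\theta(x,t')\ .
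\end{equation}
When $\theta_0\in H^1(0,T)$, the {\em light cone energies} are
\begin{equation}\label{energies}
\begin{aligned}
E_+&=\int_0^L\tilde\theta_x^2\,dx+4\int_0^T\sin^2\frac{\theta_0}2\,dt\ ,\\
E_-&=\int_0^T\theta_{0,t}^2\,dt+4\int_0^L\sin^2\frac{\tilde\theta}2\,dx\ .
\end{aligned}
\end{equation}
We write $c=\cos\frac12\theta_0(T)$, $s=\sin\frac12\theta_0(T)$ and
$\sigma=s^2$.

\section{Spectral problem}

\paragraph*{Basic solutions.}

Define two matrices by
\begin{equation}\label{XY}
\begin{aligned}
X_x&=-2ik\,\Pi(-\tilde\theta)X\ , & X|_{x=L}&=I\ ,\\
Y_t&=2iz\,\Pi(\theta_0)Y\ , & Y|_{t=0}&=I\ ,
\end{aligned}
\end{equation}
and let $X(k)$ and $Y(z)$ be their values at $x=0$ and $t=T$. These are entire
functions, unitary on the real axis and contractive above it. The {\em spectral
functions} are
\begin{equation}\label{g}
g(k)=\begin{pmatrix}a(k)\\ b(k)\end{pmatrix}
=Y(z)\,R(\theta_0(0))\,X(k)\,e_1\ .
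\end{equation}
They are holomorphic for $k\ne0$. At $t=0$ the vector
$e^{ikx}R(\tilde\theta)Xe_1$ is the Jost solution of $f_x=Uf$, equal to
$e^{ikx}e_1$ for $x\ge L$. The Riemann-Lebesgue lemma and $Y(0)=I$ therefore
give
\begin{equation}\label{ginf}
g(k)\to e_1\ ,\qquad k\to\infty\ ,\quad {\rm Im}\,k\ge0\ .
\end{equation}

\paragraph*{Discrete spectrum.}

A point $k$ with ${\rm Im}\,k>0$ is an {\em eigenvalue} at time $T$ if
$f_x=U(x,T)f$ has a nonzero solution in $L^2(0,\infty)$ with $f_1(0)=0$.
Equivalently, it is an eigenvalue of the Zakharov-Shabat operator on the line,
with the potential continued by zero for $x<0$.

The eigenvalues are the zeros of $a$. This is the evolution formula of
\cite{sakh}, whose derivation we recall. Let $W_x=UW$, $W(0,t)=I$. By
\eqref{thetax}, $U$ is Lipschitz in $t$, and both $W^{-1}W_t$ and $W^{-1}VW$
have the $x$-derivative $W^{-1}U_tW$. Hence $W_t=V(x,t)W-WV(0,t)$ for almost
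every $t$, and
\begin{equation}
W(x,T)Z(0)=Z(x)W(x,0)\ ,
\end{equation}
where $Z(x)$ is the propagator of $f_t=V(x,t)f$ from $0$ to $T$. As
$\|Z(x)^{\pm1}\|\le e^{T|z|}$ for all $x$, the $L^2$ solutions at times $0$ and
$T$ correspond to each other. Since $Z(0)=e^{-izT}Y(z)$, the $L^2$ solutions at
time $T$ are exactly those for which $f(0)$ is a multiple of $g(k)$.

The vector $g$ never vanishes, so the zeros of $a$ are the poles of the Weyl
function $b/a$, with the same order. We denote by $N$ the number of zeros of
$a$ in ${\rm Im}\,k\ge0$, $k\ne0$, counted with their order. The real ones are
the {\em spectral singularities}.

\section{Number of solitons\label{sec:count}}

\paragraph*{The bound.}

{\em Let $\theta_0\in H^1(0,T)$ and $\sigma<1$. Then $N$ is finite, and the
zeros $k_1,\dots,k_N$ obey}
\begin{equation}\label{main}
\Lambda(\sigma)N+2(1-\sigma)\sum_{j=1}^N\Big(L+\frac T{4|k_j|^2}\Big)
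{\rm Im}\,k_j\ \le\ \frac14\,(LE_++TE_-)\ .
\end{equation}
This contains \eqref{intro}. In the proof we take $L>0$; the case $L=0$ follows
by letting $L\to0$.

\paragraph*{An inequality for matrix pencils.}

Let $A(w)=A_0+wA_1$ and $B(w)=B_0+wB_1$ be $d\times d$ matrices such that
\begin{equation}\label{contr}
\|A(w)v\|^2+\|B(w)v\|^2\le\|v\|^2\ ,\qquad |w|=1\ ,\quad v\in{\mathbb C}^d\ ,
\end{equation}
and suppose that, for some $\sigma\in[0,1)$ and $\delta>0$,
\begin{equation}\label{dets}
|\det A_0|=(1-\sigma)^{d/2}\delta\ ,\qquad |\det B_0|=\sigma^{d/2}\delta\ .
\end{equation}
{\em If $w_1,\dots,w_m$ are zeros of $\det A(w)$, none repeated more often than
its multiplicity, then}
\begin{equation}\label{pencil}
m\,\Lambda(\sigma)-(1-\sigma)\sum_{j=1}^m\log|w_j|\le-2\log\delta\ .
\end{equation}

To prove this we use the generalized Schur form \cite{ms}. Choose a unitary
$S_2$ with $S_2^*A_0^{-1}A_1S_2$ upper triangular, then a unitary $S_1$ with
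$S_1A_0S_2$ upper triangular. The matrix $S_1A(w)S_2$ is triangular for all
$w$. Call its diagonal entries $\alpha_j+w\beta_j$ and the corresponding columns
of $S_2$ $v_j$, with labels chosen so that $\alpha_j+w_j\beta_j=0$ for $j\le m$.
With $\gamma_j=\|B_0v_j\|$, Hadamard's inequality gives
\begin{equation}\label{hadamard}
|\det A_0|=\prod_{j=1}^d|\alpha_j|\ ,\qquad
|\det B_0|\le\prod_{j=1}^d\gamma_j\ .
\end{equation}

Apply \eqref{contr} to $v_j$. Keep only the diagonal entry in $S_1A(w)v_j$, and
only the component of $B(w)v_j$ along $B_0v_j$. This yields
$|\alpha_j+w\beta_j|^2+|\gamma_j+w\gamma_j'|^2\le1$ for some number $\gamma'_j$,
which we take to be $0$ if $\gamma_j=0$. The maximum over $|w|=1$ reads, without
the index,
\begin{equation}
|\alpha|^2+|\beta|^2+\gamma^2+|\gamma'|^2+2|\bar\alpha\beta+\gamma\gamma'|\le1\ .
\end{equation}
For $0\le\epsilon\le1$ we have
$|\bar\alpha\beta+\gamma\gamma'|\ge\epsilon(|\alpha\beta|-\gamma|\gamma'|)$ and
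$|\gamma'|^2-2\epsilon\gamma|\gamma'|\ge-\epsilon^2\gamma^2$. Together with
$|\alpha|^2+|\beta|^2\ge2|\alpha\beta|$, this gives
\begin{equation}\label{two}
|\alpha|^2+\gamma^2\le1\ ,\qquad
2(1+\epsilon)|\alpha\beta|+(1-\epsilon^2)\gamma^2\le1\ .
\end{equation}
Now set
\begin{equation}
\Delta_j=\Big(\frac{|\alpha_j|^2}{1-\sigma}\Big)^{1-\sigma}
\Big(\frac{\gamma_j^2}\sigma\Big)^\sigma ,
\end{equation}
where factors raised to the power $\sigma$ are omitted if $\sigma=0$. The
weighted inequality of the arithmetic and geometric means, applied to the first
relation \eqref{two}, shows that $\Delta_j\le1$ for all $j$. For $j\le m$ we
have $|\alpha_j\beta_j|=|\alpha_j|^2/|w_j|$. The second relation, with
$\epsilon=(1-\sigma)/(1+\sigma)$, then gives in the same way
\begin{equation}
\Delta_j\le|w_j|^{1-\sigma}\Big(\frac{1+\sigma}4\Big)^{1-\sigma}
\Big(\frac{(1+\sigma)^2}{4\sigma}\Big)^\sigma
=|w_j|^{1-\sigma}e^{-\Lambda(\sigma)}\ .
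\end{equation}
By \eqref{dets} and \eqref{hadamard}, $\prod_j\Delta_j\ge\delta^2$, and
\eqref{pencil} follows.

\paragraph*{Rational approximation.}

For a large integer $n$ let $x_j=jL/n$, $t_j=jT/n$ and
\begin{equation}
\lambda=\frac{in}L\ ,\quad \mu=\frac{iT}{4n}\ ,\quad
\zeta=\frac{\lambda-k}{\lambda+k}\ ,\quad \eta=\frac{k-\mu}{k+\mu}\ .
\end{equation}
Define $g_n=(a_n,b_n)^T=Y_nR(\theta_0(0))X_ne_1$ with
\begin{equation}
\begin{aligned}
X_n&=[I+(\zeta-1)\Pi(-\tilde\theta(x_0))]\cdots
[I+(\zeta-1)\Pi(-\tilde\theta(x_{n-1}))]\ ,\\
Y_n&=[I+(\eta-1)\Pi(\theta_0(t_n))]\cdots[I+(\eta-1)\Pi(\theta_0(t_1))]\ .
\end{aligned}
\end{equation}
Each factor is unitary for real $k$, so $|a_n|^2+|b_n|^2=1$ there. Locally
uniformly in $k\ne0$ we have $\zeta-1=2ikL/n+O(n^{-2})$ and
$\eta-1=2izT/n+O(n^{-2})$. The products are thus Euler schemes for \eqref{XY},
and with $\Theta=\zeta^n\eta^n$,
\begin{equation}\label{conv}
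g_n\to g\ ,\qquad \Theta\to e^{2ikL+2izT}\ ,
\end{equation}
locally uniformly in $k\ne0$.

We need $g_n$ at the two zeros of $\Theta$. At $k=\lambda$ the factors of $X_n$
are the projectors $\nu\nu^T$, and $\tilde\theta(x_n)=0$, so
\begin{equation}
R(\theta_0(0))X_ne_1=e_1\prod_{j=1}^n
\cos\frac{\tilde\theta(x_j)-\tilde\theta(x_{j-1})}2
=e_1\Big[1-\frac L{8n}\int_0^L\tilde\theta_x^2\,dx+o\Big(\frac1n\Big)\Big].
\end{equation}
We used that the increments tend uniformly to zero and that $n/L$ times the sum
of their squares tends to $\int\tilde\theta_x^2$. At the same point
$\eta-1=-LT/(2n^2)+O(n^{-4})$, whence
$Y_n=I-\frac L{2n}\int_0^T\Pi(\theta_0)dt+o(1/n)$. Since
$\Pi_{11}(\phi)=\sin^2\frac\phi2$,
\begin{equation}\label{atlambda}
a_n(\lambda)=1-\frac{LE_+}{8n}+o\Big(\frac1n\Big)\ ,\qquad
b_n(\lambda)=O\Big(\frac1n\Big)\ .
\end{equation}
At $k=\mu$ the roles are exchanged. The factors of $Y_n$ are projectors, while
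$X_n=I-\frac T{2n}\int_0^L\Pi(-\tilde\theta)dx+o(1/n)$. Therefore
\begin{equation}\label{atmu}
g_n(\mu)=\kappa_n\begin{pmatrix}c\\ s\end{pmatrix},
\end{equation}
with
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_n&=\nu(\theta_0(t_1)-\theta_0(0))^TX_ne_1\
\prod_{j=2}^n\cos\frac{\theta_0(t_j)-\theta_0(t_{j-1})}2\\
&=1-\frac{TE_-}{8n}+o\Big(\frac1n\Big)\ .
\end{aligned}
\end{equation}

\paragraph*{Construction of the pencils.}

Let ${\cal H}^2$ be the Hardy space of the upper half $k$-plane and
${\cal K}={\cal H}^2\ominus\Theta{\cal H}^2$ the model space of the Blaschke
product $\Theta$, see \cite{gmr}. It has dimension $d=2n$ and consists of the
polynomials of degree less than $2n$ divided by $(k+\lambda)^n(k+\mu)^n$. The
functions $a_n$ and $b_n$ have this denominator and numerators of degree at
most $2n$. They consequently map $\cal K$ into
${\cal H}^2\ominus\Theta^2{\cal H}^2={\cal K}\oplus\Theta{\cal K}$, and we can
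define four operators on $\cal K$ by
\begin{equation}\label{AB}
a_n\phi=A_0\phi+\Theta A_1\phi\ ,\qquad b_n\phi=B_0\phi+\Theta B_1\phi\ .
\end{equation}
The spaces $\cal K$, $\Theta\cal K$ and $\Theta^2\cal K$ are orthogonal.
Inserting $|a_n|^2+|b_n|^2=1$ in $\langle\phi,\phi\rangle$ and in
$\langle\phi,\Theta\phi\rangle=0$, we find
\begin{equation}
\sum_{i=0,1}\big(\|A_i\phi\|^2+\|B_i\phi\|^2\big)=\|\phi\|^2\ ,\qquad
\langle A_1\phi,A_0\phi\rangle+\langle B_1\phi,B_0\phi\rangle=0\ .
\end{equation}
So \eqref{contr} holds, with equality.

For all but finitely many $w$, the equation $\Theta(k)=w$ has $2n$ distinct
finite roots, and evaluation at these roots is an isomorphism of $\cal K$ onto
${\mathbb C}^{2n}$. At each root \eqref{AB} says that
$(A(w)\phi)(k)=a_n(k)\phi(k)$. Hence
\begin{equation}\label{detA}
\det A(w)=\prod_{\Theta(k)=w}a_n(k)\ .
\end{equation}
Suppose that $a_n$ has a zero of order $m_0$ at a point $k_0$ where $\Theta$ is
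finite and has local degree $d_0$. As $w\to\Theta(k_0)$, $d_0$ of the roots lie
within $O(|w-\Theta(k_0)|^{1/d_0})$ of $k_0$, and together they contribute
$O(|w-\Theta(k_0)|^{m_0})$ to \eqref{detA}. All factors remain bounded, because
$a_n$ has poles only where $\Theta$ does. Thus $\Theta$ sends these zeros of
$a_n$ to zeros of $\det A$ with no loss of total multiplicity.

The functions $\zeta^j/(k+\lambda)$, $0\le j<n$, followed by
$\zeta^n\eta^j/(k+\mu)$, $0\le j<n$, form an orthogonal basis of $\cal K$. In
this basis $A_0$ is lower triangular, with $n$ diagonal entries $a_n(\lambda)$
followed by $n$ entries $a_n(\mu)$. Indeed
$(a_n-a_n(\lambda))\zeta^j/(k+\lambda)$ belongs to $\zeta^{j+1}{\cal H}^2$, and
likewise for the second group. The same holds for $B_0$ with $b_n$.

By \eqref{atlambda} and \eqref{atmu}, the vector $g_n$ has in general different
directions at $\lambda$ and at $\mu$, so \eqref{dets} is not yet satisfied. Let
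$Q$ be the orthogonal projector on the first $n$ basis vectors and put
\begin{equation}
\hat A(w)=(cQ+I-Q)A(w)\ ,\qquad \hat B(w)=sQA(w)+(I-Q)B(w)\ .
\end{equation}
Then $\|\hat A\phi\|^2+\|\hat B\phi\|^2=\|A\phi\|^2+\|(I-Q)B\phi\|^2$, so
\eqref{contr} persists, and $\det\hat A=c^n\det A$. The matrices $\hat A_0$ and
$\hat B_0$ are triangular. Their diagonals are $c$ and $s$ times the same
sequence, made of $n$ entries $a_n(\lambda)$ and $n$ entries $\kappa_n$. Hence
\eqref{dets} holds with $\delta=|a_n(\lambda)\kappa_n|^n$, and \eqref{atlambda},
\eqref{kappa} give
\begin{equation}\label{delta}
-2\log\delta\ \underset{n\to\infty}{\longrightarrow}\ \frac14(LE_++TE_-)\ .
\end{equation}

\paragraph*{Passage to the limit.}

Take any finite list $k_1,\dots,k_m$ of zeros of $a$ in ${\rm Im}\,k\ge0$,
$k\neq0$. By \eqref{ginf} $a$ is not identically zero, so Hurwitz's theorem
provides zeros $k_j^{(n)}\to k_j$ of $a_n$ with the same total multiplicity.
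Apply \eqref{pencil} to $\hat A$, $\hat B$ and $w_j=\Theta(k_j^{(n)})$. By
\eqref{conv},
\begin{equation}
-\log|w_j|\to2\Big(L+\frac T{4|k_j|^2}\Big){\rm Im}\,k_j\ .
\end{equation}
With \eqref{delta} we obtain \eqref{main} for this list. The list is arbitrary
and $\Lambda>0$, so $N$ is finite and \eqref{main} is proved.

\paragraph*{Laboratory coordinates.}

With $y=x-t$ and $t'=x+t$, equation \eqref{sg} becomes
$\theta_{t't'}-\theta_{yy}+\sin\theta=0$. Consider a smooth solution whose
Cauchy data are at vacuum outside an interval of length $2L$, and let
${\cal E}=\int(\frac12\theta_{t'}^2+\frac12\theta_y^2+1-\cos\theta)dy$. Place
this interval on the segment joining $(x,t)=(L,0)$ to $(0,L)$, so that $T=L$
and $\sigma=0$. By zero curvature, $a$ is the usual scattering coefficient of
the Cauchy data. The forms $\theta_x^2dx-4\sin^2\frac\theta2\,dt$ and
$\theta_t^2dt-4\sin^2\frac\theta2\,dx$ are closed, which gives
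$E_++E_-=2\cal E$. The number of kinks and antikinks plus twice the number of
breathers is therefore at most $L{\cal E}/(4\log2)$.

\section{Inverse problem and optimality\label{sec:inv}}

We now prove the following converse. {\em Fix $L\ge0$, $T>0$ and an angle
$\vartheta$ with $\sigma=\sin^2\frac\vartheta2<1$. There is a sequence of $H^1$
data, with $\tilde\theta=0$ and $\theta_0(T)=\vartheta$, along which}
\begin{equation}\label{sharp}
N\to\infty\ ,\qquad \frac{4\Lambda(\sigma)N}{LE_++TE_-}\to1\ .
\end{equation}
{\em This remains true if only the zeros with ${\rm Im}\,k>0$ are counted.}

For a real function $q$ on a finite interval, let $M_q(z)$ be the propagator
across this interval of
\begin{equation}\label{M}
M_t=(2izP-qJ)M\ .
\end{equation}
If $\theta_0$ is absolutely continuous and $q=\frac12\theta_{0,t}$, then
\begin{equation}\label{gauge}
Y(z)=R(\theta_0(T))\,M_q(z)\,R(-\theta_0(0))\ .
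\end{equation}
For $\tilde\theta=0$ this gives $a=e_1^TR(\vartheta)M_qe_1$ and $E_-=4\|q\|^2$,
with the $L^2$ norm.

\paragraph*{Synthesis of a pulse.}

Define the convex function
\begin{equation}
D_\sigma(F)=(1-\sigma)\log\frac{1-\sigma}F+\sigma\log\frac\sigma{1-F}\ ,
\qquad D_0(F)=-\log F\ ,
\end{equation}
which vanishes at $F=1-\sigma$. Let $0<\sigma<1$, and let
$F(z)=1-\sigma+\int\hat F(t)e^{2izt}dt$ satisfy $0<F<1$ on $\mathbb R$, where
$\hat F$ is real, even, smooth and supported in $[-\tau,\tau]$. {\em Then some
real $q\in L^2(0,\tau)$ obeys}
\begin{equation}\label{synth}
|e_1^TR(\vartheta)M_q(z)e_1|^2=F(z)\quad(z\in{\mathbb R})\ ,\qquad
\|q\|^2\le\frac1\pi\int_{\mathbb R}D_\sigma(F)\,dz\ .
\end{equation}
The construction is the Shinnar-Le Roux recursion of magnetic resonance
\cite{slr}, combined with an energy estimate of the kind found in
\cite{epstein,magland}. We give the details, since a rotation $R(\vartheta)$ is
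prescribed here.

Adding $2\pi$ to $\vartheta$, or changing the signs of both $\vartheta$ and
$q$, leaves \eqref{synth} unchanged. We may thus take $0<\vartheta<\pi$. Let
$h=\tau/n$, $\xi=e^{2ihz}$ and $F_n=1-\sigma+h\sum_j\hat F(jh)\xi^j$. By
Poisson summation $F_n-F=O(h^2)$ uniformly on the period $|z|\le\pi/2h$. For
large $n$ the values of $F_n$ therefore lie in a fixed compact subset of
$(0,1)$. The Fej\'er-Riesz theorem gives real polynomials $G_1(\xi),G_2(\xi)$ of
degree at most $n$, positive at $0$ and without zeros in $|\xi|\le1$, such that
$|G_1|^2=F_n$ and $|G_2|^2=1-F_n$ on the circle.

Write $G=(G_1,G_2)^T$ and $G(0)=|G(0)|\,\nu(\phi_n)$ with $0<\phi_n<\pi$. Since
$|G|=1$ on the circle, the coefficient of $\xi^n$ in $G$ is orthogonal to
$G(0)$. Hence ${\rm diag}(1,\xi^{-1})R(-\phi_n)G$ is a real polynomial vector of
degree at most $n-1$ and of norm one on the circle. Its first component at $0$
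is $|G(0)|>0$. Iterating, we obtain angles
$\phi_0,\dots,\phi_{n-1}\in(-\pi,\pi)$ with
\begin{equation}\label{strip}
\begin{gathered}
G=R(\phi_n)\,e^{2ihzP}R(\phi_{n-1})\cdots e^{2ihzP}R(\phi_0)\,e_1\ ,\\
|G(0)|=\prod_{j<n}\cos\frac{\phi_j}2\ .
\end{gathered}
\end{equation}
The numbers $\log G_1(0)^2$ and $\log G_2(0)^2$ are the means of $\log F_n$ and
$\log(1-F_n)$ over a period. They tend to $\log(1-\sigma)$ and $\log\sigma$, so
$\phi_n\to\vartheta$. From $-\log\cos^2x\ge x^2$ and the concavity of the
logarithm,
\begin{equation}
\begin{aligned}
\frac14\sum_{j<n}\phi_j^2&\le-\log|G(0)|^2
\le(1-\sigma)\log\frac{1-\sigma}{G_1(0)^2}+\sigma\log\frac\sigma{G_2(0)^2}\\
&=\frac h\pi\int_{-\pi/2h}^{\pi/2h}D_\sigma(F_n)\,dz\ .
\end{aligned}
\end{equation}
The step function $q_n$, equal to $-\phi_j/2h$ on $(jh,jh+h)$, thus satisfies
$\limsup\|q_n\|^2\le\frac1\pi\int D_\sigma(F)dz$. Let $q$ be a weak limit of a
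subsequence.

For fixed real $z$, the factor $e^{2ihzP}R(\phi_j)$ differs by $O(h|\phi_j|)$
from the propagator of \eqref{M} with potential $q_n$ over one step. Since
$\sum_{j<n}|\phi_j|$ is bounded, $G=R(\phi_n)M_{q_n}e_1+O(h)$. The primitives of
$q_n$ converge uniformly along the subsequence, so $M_{q_n}\to M_q$ by
\eqref{gauge}. This proves \eqref{synth}.

\paragraph*{Selective pulses.}

Let $\sigma<1$, $0<F_*<1-\sigma$ and $\varepsilon>0$. There is a real $q$ on
some finite interval such that
\begin{equation}\label{select}
|e_1^TR(\vartheta)M_qe_1|^2<F_*\quad\mbox{on }[-1,1]\ ,\qquad
\|q\|^2<\frac2\pi D_\sigma(F_*)+\varepsilon\ .
\end{equation}
For $\sigma>0$ take $F=(1-\sigma)(1-\chi)+F_*'\chi$ in \eqref{synth}, with
$F_*'$ slightly below $F_*$. Here $\chi$ is the indicator function of
$[-1-\varepsilon',1+\varepsilon']$ convolved with a sufficiently concentrated
even probability density whose Fourier transform is smooth and compactly
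supported. Then $F<F_*$ on $[-1,1]$. Convexity gives
$D_\sigma(F)\le\chi D_\sigma(F_*')$, and $\int\chi=2+2\varepsilon'$, which
proves \eqref{select}. For $\sigma=0$ apply this result to a nearby angle and a
slightly lower level, and use the continuity of $R$ in the angle and of
$D_\sigma$ in $\sigma$.

\paragraph*{Soliton generation.}

Put $r=(1-\sigma)/2$ and note the identity
\begin{equation}
D_0(1-r)+D_\sigma(r)=\Lambda(\sigma)\ .
\end{equation}
Choose $q_1$ by \eqref{select} with the angle $0$ and $F_*=1-r$, and $q_2$ with
the angle $\vartheta$ and $F_*=r$. Then
$\|q_1\|^2+\|q_2\|^2<2\Lambda/\pi+2\varepsilon$. The unit vectors
\begin{equation}
(u_1,u_2)=e_1^TR(\vartheta)M_{q_2}\ ,\qquad (v_1,v_2)^T=M_{q_1}e_1
\end{equation}
satisfy $|u_1|^2<r<|v_2|^2$ and $|v_1|^2<1-r<|u_2|^2$ on $[-1,1]$. Hence
$|u_1v_1|<|u_2v_2|$ there.

Let $q$ consist of $q_1$, followed by the constant $q_*/\ell$ on an interval of
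large length $\ell$, followed by $q_2$. The number $q_*$ is fixed by
$2\int q=\vartheta$ and does not depend on $\ell$. The total duration is
$T_\ell=\ell+O(1)$, and $\|q\|^2\to\|q_1\|^2+\|q_2\|^2$ as $\ell\to\infty$. The
propagator of the middle interval is $\exp(2i\ell zP-q_*J)$. By \eqref{smooth}
of the appendix it equals ${\rm diag}(1,e^{2i\ell z})+O(1/|\ell z|)$ for
${\rm Im}\,z\ge0$. Thus, for bounded $z$ in the upper half-plane and away from
$0$,
\begin{equation}
a=u_1v_1+u_2v_2\,e^{2i\ell z}+O(1/\ell)\ .
\end{equation}

The entire function $u_1v_1$ tends to $\cos\frac\vartheta2\ne0$ at real
infinity, so its zeros are isolated. Choose finitely many disjoint closed
intervals in $[-1,1]$, of total length more than $2-\varepsilon$, which avoid
$0$ and these zeros. On them we can write $-u_1v_1/(u_2v_2)=e^{2i\Phi}$ with
$\Phi$ smooth and ${\rm Im}\,\Phi\ge2r_0$ for some $r_0\in(0,1)$. For each point
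$z_m=\pi m/\ell$ of these intervals, $m\in\mathbb Z$, consider the disc
\begin{equation}
z=z_m+\frac{\Phi(z_m)+\omega}\ell\ ,\qquad |\omega|\le r_0\ .
\end{equation}
The discs lie in ${\rm Im}\,z>0$ and are disjoint for large $\ell$. On each of
them $a=(u_1v_1)(z_m)(1-e^{2i\omega})+O(1/\ell)$, uniformly in $m$. By
Rouch\'e's theorem each contains a zero of $a$, so
$N\ge(2-\varepsilon)\ell/\pi-O(1)$ and
\begin{equation}
\liminf_{\ell\to\infty}\frac{\Lambda N}{T_\ell\|q\|^2}\ge
\frac{(2-\varepsilon)\Lambda}{2\Lambda+2\pi\varepsilon}\ .
\end{equation}
A dilation $q(t)\mapsto\varrho\,q(\varrho t)$ brings the duration to the
prescribed $T$. It changes neither $N$, nor $\int q$, nor the product of the
duration and $\|q\|^2$, which becomes $TE_-/4$. The remaining term
$LE_+\le4LT$ stays bounded. Letting $\varepsilon\to0$ and using \eqref{main} for
the opposite inequality, we get \eqref{sharp}.

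\section{Schr\"odinger spectral problem\label{sec:schro}}

\paragraph*{Reduction to the functions $a$ and $b$.}

Assume in addition that $\tilde\theta$ is $C^2$. By \eqref{thetax}, $\theta_x$
and $\theta_{xx}$ are then bounded in $x$ at time $T$. If $f_x=Uf$, the
functions $\psi=f_1+if_2$ and $\psi'=f_1-if_2$ obey
\begin{equation}\label{dirac}
\psi_x=ik\psi'+\tfrac i2\theta_x\psi\ ,\qquad
\psi'_x=ik\psi-\tfrac i2\theta_x\psi'\ .
\end{equation}
Eliminating $\psi'$ gives the spectral equation of \cite{leon},
\begin{equation}\label{schro}
\psi_{xx}+(k^2-p)\psi=0\ ,\qquad p=\tfrac i2\theta_{xx}-\tfrac14\theta_x^2\ .
\end{equation}
For $k\ne0$ this is a bijection between solutions. It preserves square
integrability, because $\psi\in L^2$ and $p$ bounded imply $\psi_x\in L^2$.

The reflection coefficient of \cite{leon} is
$\rho=(ik\psi-\psi_x)/(ik\psi+\psi_x)$ at $x=0$, where $\psi$ is the decaying
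solution. Taking $f(0)=g$ in \eqref{dirac}, we see that its poles in
${\rm Im}\,k>0$, which form the discrete spectrum of \cite{leon}, are the zeros
of
\begin{equation}\label{jost}
{\cal J}(k)=a(k)+\frac{\theta_x(0,T)}{4k}\,\big(a(k)+ib(k)\big)\ .
\end{equation}
If $\theta_x(0,T)=0$ then ${\cal J}=a$, and \eqref{main} applies to this
spectrum as it stands.

\paragraph*{Dirichlet eigenvalues.}

The eigenvalues of \eqref{schro} with $\psi(0)=0$ and ${\rm Im}\,k>0$ are the
zeros of $a+ib$. {\em For $\theta_0\in H^1$ and any value of $\theta_0(T)$,
their number satisfies}
\begin{equation}\label{dirichlet}
N_D\le\frac{LE_++TE_-}{6\log(4/3)}\ .
\end{equation}
To see this, replace $a_n$ and $b_n$ in \eqref{AB} by $(a_n\pm ib_n)/\sqrt2$.
The squared moduli of these functions still add up to one on the real axis. As
$g_n$ is real at $\lambda$ and $\mu$, both have the modulus $|g_n|/\sqrt2$ at
these points. So \eqref{dets} holds directly, with $\frac12$ in place of
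$\sigma$ and $\delta=(|g_n(\lambda)|\,|\kappa_n|)^n$. The limit \eqref{delta} is
unchanged by \eqref{atlambda}. The rest of the proof applies, and
$4\Lambda(\frac12)=6\log\frac43$.

\paragraph*{Poles of the reflection coefficient.}

Let now $\theta_0$ be of bounded variation only. Denote by $v_s$ the total
variation of its singular part, which includes the jumps. {\em The function
$\cal J$ has finitely many zeros in ${\rm Im}\,k\ge0$, $k\neq0$, in each of the
two cases}
\begin{align}
&\theta_x(0,T)\ne0\quad\mbox{and}\quad v_s<\pi/2\ ,\label{case1}\\
&\theta_x(0,T)=0\quad\mbox{and}\quad
v_s<{\rm dist}\,(\theta_0(T),\pi+2\pi{\mathbb Z})\ .\label{case2}
\end{align}
Indeed $\cal J$ is holomorphic for $k\ne0$ and tends to $1$ at infinity by
\eqref{ginf}, so zeros can accumulate only at $k=0$. There $X=I+O(k)$, and
$g=R(\theta_0(T))\Gamma+O(k)$ with
\begin{equation}\label{Gamma}
\Gamma=R(-\theta_0(T))\,Y(z)\,\nu(\theta_0(0))\ .
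\end{equation}
It is shown in the appendix that, if $v_s<\pi$, then as $z\to\infty$ in
${\rm Im}\,z\ge0$,
\begin{equation}\label{cone}
\liminf|\Gamma_1|\ge\cos\frac{v_s}2\ ,\qquad
\limsup|\Gamma_2|\le\sin\frac{v_s}2\ .
\end{equation}
In the case \eqref{case1}, $|a+ib|=|\Gamma_1+i\Gamma_2|+O(k)$ is therefore
bounded below near $k=0$. Since $|a|\le1$, $|{\cal J}|$ tends to infinity. In
the case \eqref{case2} we have $|c|\cos\frac{v_s}2>|s|\sin\frac{v_s}2$, so
${\cal J}=c\Gamma_1-s\Gamma_2+O(k)$ stays away from zero. This proves the
statement.

\paragraph*{Piecewise constant datum.}

The constant $\pi/2$ in \eqref{case1} cannot be increased. Take the example of
\cite{leon}: $\tilde\theta=0$, with $\theta_0=0$ up to a time $t_1<T$ and
$\theta_0=\varphi\in(0,\pi)$ afterwards. Then $v_s=\varphi$. With $\tau=T-t_1$
we have $\theta_x(0,T)=-\tau\sin\varphi\neq0$ and
$g=[I+(e^{2iz\tau}-1)\Pi(\varphi)]e_1$, so that exactly
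\begin{equation}
{\cal J}=c^2+s^2e^{2iz\tau}
+z\tau\,e^{i\varphi/2}\sin\varphi\ \big(c-is\,e^{2iz\tau}\big)\ .
\end{equation}
In any horizontal strip, ${\cal J}/z$ differs by $O(1/z)$ from a nonzero
multiple of the periodic function $c-ise^{2iz\tau}$. By Rouch\'e's theorem,
$\cal J$ has zeros at
\begin{equation}
-\frac1{4k_m}=\frac\pi\tau\Big(m-\frac14\Big)
+\frac i{2\tau}\log\tan\frac\varphi2+o(1)\ ,\qquad m\to\pm\infty\ .
\end{equation}
For $\pi/2<\varphi<\pi$ they lie in the upper half-plane. The discrete spectrum
is then infinite at every time $T>t_1$ and accumulates at $k=0$, contrary to the
assertion of \cite{leon}. The three poles found there come from an approximation
at large time and fixed $k$, which does not describe the neighborhood of $k=0$.

\section{Conclusion}

For $H^1$ data with $\theta_0(T)\ne\pi$ (mod $2\pi$), the number of solitons is
controlled by the extent of the data multiplied by their energy, and
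\eqref{main} gives the exact constant. This constant is approached by two short
pulses placed at the two ends of the time interval. The accumulation of
eigenvalues found for constant boundary data is thus tied to the jump, which has
infinite energy $E_-$. Passing to the Schr\"odinger operator does not remove it
when the jump lies between $\pi/2$ and $\pi$.

Two limitations should be noted. The initial datum is assumed to be at vacuum
for $x\ge L$, whereas \cite{leon} allows Schwartz decay; such decay alone is
known not to ensure a finite Zakharov-Shabat spectrum \cite{zhou}. Also, when
$\theta_x(0,T)\ne0$ we have proved that the poles of $\rho$ are finite in number
under \eqref{case1}, but we have no explicit bound for that number.

\appendix

\section{Estimates near $k=0$}

Let ${\rm Im}\,z\ge0$, so that all propagators of \eqref{M} are contractions.
Let $q=q_0+q_1$ on $[0,T]$, with $q_0\in C^1$ and $q_1\in L^1$. Then
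\begin{equation}\label{smooth}
\|M_q(z)-M_{q_1}(z)\|\le C/|z|\ ,\qquad |z|\ge1\ ,
\end{equation}
where $C$ depends only on $T$, $\|q_0\|_{C^1}$ and $\|q_1\|_{L^1}$. To prove it
take $K=\frac1{2i}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for
which $2i[P,K]=J$. If $M$ solves \eqref{M} with $M(0)=I$, the matrix
$\tilde M=(I-q_0K/z)M$ obeys
\begin{equation}
\tilde M_t=(2izP-q_1J)\tilde M+O\big((1+|q_1|)/|z|\big)\ .
\end{equation}
As $\tilde M-M=O(1/z)$, Duhamel's formula gives \eqref{smooth}.

Next let $(m_1,m_2)^T$ solve \eqref{M} with the potential $q_1$ and the initial
value $e_1$. We have $m_{1,t}=q_1m_2$ and $|m_2|^2\le1-|m_1|^2$, so
$\arccos|m_1|$ varies at a rate not exceeding $|q_1|$. Consequently
\begin{equation}\label{angle}
\|q_1\|_{L^1}\le\beta<\frac\pi2\quad\Rightarrow\quad
|m_1|\ge\cos\beta\ ,\quad|m_2|\le\sin\beta\ .
\end{equation}

Finally let $v_s<2\beta<\pi$. Approximating the absolutely continuous part of
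$\theta_0$ in $W^{1,1}$, write $\theta_0$ as the sum of a smooth function and a
remainder of variation at most $2\beta$. Replace the remainder by its piecewise
linear interpolants on finer and finer grids. These have the same end values
and no larger variation, and they converge in $L^1$. By \eqref{gauge}, the
vector \eqref{Gamma} of each approximation is $M_qe_1$, with $q_0$ fixed and
$\|q_1\|_{L^1}\le\beta$. Relations \eqref{smooth} and \eqref{angle} give
\begin{equation}
|\Gamma_1|\ge\cos\beta-C/|z|\ ,\qquad|\Gamma_2|\le\sin\beta+C/|z|\ ,
\end{equation}
with $C$ independent of the grid. For fixed $z$, $Y(z)$ depends continuously on
$\theta_0\in L^1$, so these bounds hold for $\theta_0$ itself. Letting
$z\to\infty$ and then $2\beta\to v_s$ proves \eqref{cone}.

\end{document}
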